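\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\dd}{\mathrm{d}}
\begin{document}
\title{\textbf{Exact Thermodynamics of Renormalization Group Improved Rotating Black Holes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{intro}
The effective average action of Quantum Einstein Gravity \cite{mr} yields a running Newton constant which can be inserted into classical solutions in order to estimate their quantum corrections. This was done for the Schwarzschild black hole in \cite{BR} and for the Kerr black hole by Reuter and Tuiran \cite{note}, who computed the dressed mass and angular momentum and found that Smarr's formula survives. Its differential counterpart, the first law, proved harder. It was shown in \cite{long} that the temperature cannot be $\kappa/2\pi$, and a modified temperature and entropy were constructed to order $J^2$. As stressed in \cite{C2}, no complete expression was obtained. Subsequent work avoided the problem by making the coupling at the horizon a function of its area \cite{FL,C1,C2}. For charged black holes without rotation the difficulty does not arise \cite{RuT,C3}.

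In this note we solve the first law of the metric of \cite{note} exactly. The solution covers all angular momenta up to and including extremality, and a whole class of antiscreening couplings. For the coupling used in \cite{note} it is given in closed form. We deduce two-sided bounds on the temperature, a second law, and a bound on the extractable energy. We also show that the exact temperature becomes a surface gravity after a change of the cutoff which leaves the horizon in place, so that the area dependence adopted in \cite{C1,C2} is not necessary. Finally we include electric charge. With both spin and charge the usual improvement admits no entropy for any temperature, and we determine the unique cutoff at the horizon for which one exists.

Our tools are Christodoulou's reversible transformations \cite{Chr} and Carath\'eodory's formulation of thermodynamics \cite{Car}, which was applied to classical black holes in \cite{Bel}.

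\section{Renormalization Group Improvement}
In Boyer-Lindquist coordinates the renormalization group (RG) improved Kerr metric is \cite{note}
\begin{equation}\label{metric}
ds^2=-\frac{\Delta}{\rho^2}\left[\dd t-a\sin^2\theta\,\dd\varphi\right]^2
+\frac{\sin^2\theta}{\rho^2}\left[(r^2+a^2)\dd\varphi-a\,\dd t\right]^2
+\frac{\rho^2}{\Delta}\dd r^2+\rho^2\dd\theta^2 ,
\end{equation}
with $\rho^2=r^2+a^2\cos^2\theta$, $a=J/M$ and $\Delta=r^2+a^2-2G(r)Mr$. The function $G(r)$ is the running coupling at the scale $k\propto1/d(r)$, with $d(r)=r$. We take it to be smooth, positive, and independent of $M$ and $J$, and we assume only that
\begin{equation}\label{hyp}
\eta(r)\equiv\frac{rG'(r)}{G(r)}>0,\qquad \eta'(r)\le0,\qquad G(\infty)=G_0<\infty .
\end{equation}
Thus gravity is antiscreening, and the magnitude $\eta$ of the anomalous dimension does not decrease towards the ultraviolet. It follows that $\eta\to0$ for $r\to\infty$. The ``standard running'' of \cite{note,long} belongs to this class:
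\begin{equation}\label{std}
G(r)=\frac{G_0r^2}{r^2+\ell^2},\qquad \eta(r)=\frac{2\ell^2}{r^2+\ell^2},\qquad \ell^2\equiv\bar wG_0 .
\end{equation}
So do the Hayward and Bardeen profiles $G_0r^3/(r^3+\ell^3)$ and $G_0r^3/(r^2+\ell^2)^{3/2}$ of rotating regular black holes \cite{BM}, at fixed $\ell$.

\section{State Space of the Improved Kerr Metric}
We label a black hole by $a$ and its horizon radius $r_+$, and abbreviate
\begin{equation}\label{vars}
u=r_+^2,\quad b=a^2,\quad X=u+b,\quad p=\frac uX,\quad c=2p-1=\frac{r_+^2-a^2}{r_+^2+a^2}.
\end{equation}
Unless an argument is shown, $G$ and $\eta$ are evaluated at $\sqrt u$. The condition $\Delta=0$ gives
\begin{equation}\label{mass}
M=\frac{X}{2r_+G},\qquad \left(\frac{\partial\ln M}{\partial\ln r_+}\right)_a=c-\eta .
\end{equation}
For $a\neq0$, the difference $c-\eta$ increases strictly with the radius, from negative values to $1$, and $M$ diverges at both ends. Hence there are two horizons, a degenerate one, or none, and the outer horizon is characterized by $c\ge\eta$. The state space is
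\[
\mathcal S=\{\,b\ge0,\ \ \eta\le c,\ \ \eta<1\,\}.
\]
It contains the rotating extremal holes, for which $c=\eta$. The condition $\eta<1$ removes only the static extremal one. The area, the angular velocity and the surface gravity $\kappa=\Delta'(r_+)/2X$ are \cite{long}
\begin{equation}\label{kappa}
A=4\pi X,\qquad \Omega_{\rm H}=\frac aX,\qquad \kappa=\frac{c-\eta}{2r_+}.
\end{equation}
By (\ref{mass}), $\dd M/M=\dd X/X-(1+\eta)\dd u/2u$. With $J=aM$ the heat form becomes
\begin{equation}\label{heat}
\omega\equiv\dd M-\Omega_{\rm H}\dd J=\frac{2u\,\dd M-M\,\dd b}{2X}=\frac{c\,\dd X-\eta\,\dd u}{4r_+G}.
\end{equation}
It vanishes nowhere on $\mathcal S$. Curves with $\omega=0$ describe reversible transformations and will be called adiabats.

\section{The First Law for Arbitrary Angular Momentum}\label{first}
Our main result is the following. \textit{For every coupling obeying (\ref{hyp}), the adiabat through any state of $\mathcal S$ ends at a unique static black hole, of radius $r_*$. Up to an additive constant in $S$, there is exactly one pair of smooth functions $T$, $S$ of $(r_+,a)$ with
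\begin{equation}\label{law}
\dd M=T\,\dd S+\Omega_{\rm H}\,\dd J
\end{equation}
on $\mathcal S$ and $T=\kappa/2\pi$ at $J=0$. With $u_*=r_*^2$ and $\eta_*=\eta(r_*)$ it is given by
\begin{equation}\label{ST}
S=\int^{r_*}\frac{2\pi r\,\dd r}{G(r)},\qquad
T=\frac{1-\eta_*}{4\pi r_*}\exp\left[-\int_u^{u_*}\left(\frac1c+\frac{1-\eta}{2}\right)\frac{\dd u'}{u'}\right],
\end{equation}
the last integral being taken along the adiabat. In particular $T>0$ on all of $\mathcal S$.}

In two dimensions an integrating factor always exists locally, so the issue is the global behavior of the adiabats. For later use we work on the larger domain
\[
\mathcal D=\{\,b\ge0,\ h>0\,\},\qquad h\equiv c-p\eta=p\left(2-\frac1p-\eta\right).
\]
It contains $\mathcal S$, because $h>c-\eta$ for $b>0$ and $h=1-\eta$ for $b=0$. On $\mathcal D$ we have $c>0$, and the adiabats solve the regular equation
\begin{equation}\label{ode}
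\frac{\dd X}{\dd u}=\frac\eta c .
\end{equation}
Let a dot denote $u\,\dd/\dd u$ along an adiabat. Then
\begin{equation}\label{flow}
\dot X=\frac{p\eta}{c}X,\qquad \dot c=2\dot p=\frac{2ph}{c}>0,\qquad \dot\eta=\tfrac12r_+\eta'\le0 .
\end{equation}
Therefore $c$, $h/p$ and $c-\eta$ all increase with $u$. An adiabat followed towards larger $u$ can leave $\mathcal D$, or $\mathcal S$, only through $b=0$. Since $c$ stays above its initial value while $\eta$ decreases to zero, $\dd b/\dd u=\eta/c-1$ is bounded and would eventually be smaller than $-1/2$. So $b=0$ is reached at a finite $u_*$. There $\dd b/\dd u=\eta_*-1=-h<0$. The crossing is transversal, and $u_*$ is a smooth function on $\mathcal D$.

Suppose now that (\ref{law}) holds. Then $T\ne0$, and $S$ is constant on adiabats. At $J=0$, eqs.\ (\ref{kappa}) and (\ref{heat}) with $T=\kappa/2\pi$ give $\dd S=\pi\,\dd u/G$. This forces the entropy in (\ref{ST}) and proves uniqueness.

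Conversely, define $S$ by (\ref{ST}). We linearize (\ref{ode}), using $u\,\partial_X(\eta/c)=2p^2\eta/c^2$, and vary the end point condition $X(u_*)=u_*$. The result is
\[
\left(\frac{\partial u_*}{\partial X}\right)_u=\frac{1}{1-\eta_*}\exp\int_u^{u_*}\frac{2p^2\eta}{c^2}\frac{\dd u'}{u'}>0 .
\]
The forms $\omega$ and $\dd S$ are thus both nonzero and have the same kernel, so that $\omega=T\dd S$ with a smooth $T$. We compare their $\dd X$ components and use $G(r_*)/G=\exp\int_u^{u_*}\eta\,\dd u'/2u'$. For $\tau\equiv4\pi r_+T$ this yields
\begin{equation}\label{tau}
\tau=c\,(1-\eta_*)\exp\left[-\int_u^{u_*}\left(\frac{2p^2}{c^2}-\frac12\right)\eta\,\frac{\dd u'}{u'}\right].
\end{equation}
At $J=0$ we recover $\tau=1-\eta$, i.e.\ $T=\kappa/2\pi$. Differentiating (\ref{tau}) with the help of (\ref{flow}) gives
\begin{equation}\label{taudot}
\frac{\dot\tau}{\tau}=\frac{2p}{c}-\frac\eta2 ,
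\end{equation}
or $\dot T/T=1/c+(1-\eta)/2$. This integrates to (\ref{ST}) and completes the proof.

A test particle which crosses the future horizon has nonnegative energy with respect to the horizon generator, so $\delta M-\Omega_{\rm H}\delta J\ge0$. As $T>0$, we obtain the \textit{second law} $\delta S\ge0$ for quasi-stationary processes within the family (\ref{metric}). The area has no such property. By (\ref{ode}) it decreases when the hole is spun up reversibly.

\section{Temperature and Surface Gravity}\label{temp}
\textit{For every state with $J\neq0$ one has}
\begin{equation}\label{bounds}
\frac{\kappa}{2\pi}<T<\frac{\kappa}{2\pi}+\frac{G'(r_+)}{4\pi G(r_+)} .
\end{equation}
These inequalities state that $c-\eta<\tau<c$. The upper one follows from (\ref{tau}) and $p\ge c$. At extremality the lower one is just $T>0$. Otherwise (\ref{flow}) and (\ref{taudot}) give
\[
u\frac{\dd}{\dd u}\ln\frac{\tau}{c-\eta}=-\frac\eta2-\frac{2p(1-p)\eta/c-\dot\eta}{c-\eta}<0 ,
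\]
and the logarithm vanishes at $u_*$. It is therefore positive for $u<u_*$.

For macroscopic holes the temperature takes a universal form. Assume that $|r\eta'|\le K\eta$ for $r\ge r_+$; the standard running has $K=2$. From $\dot h=(2-\eta)ph/c-p\dot\eta$ we obtain
\[
u\frac{\dd}{\dd u}\ln\frac\tau h=\frac{\eta}{2c}+\frac{p\dot\eta}{h},
\]
and $\tau=h$ at $u_*$. On $\mathcal S$ we have $p\ge1/2$ and, since $\eta\le c$,
\begin{equation}\label{hlow}
h\ge\tfrac12c\,(1-\eta).
\end{equation}
We integrate using $\dd u/u=c\,\dd c/2ph$. The two terms are bounded in modulus by $\eta\,\dd c/[c(1-\eta)]$ and $K\eta\,\dd c/[c(1-\eta)^2]$. Since $\eta$ is largest at the initial state, where $c\ge\eta$, it follows that
\begin{equation}\label{univ}
T=\frac{(1-\eta)r_+^2-a^2}{4\pi r_+(r_+^2+a^2)}\,e^{\varepsilon},\qquad
|\varepsilon|\le\frac{(1+K)\,\eta}{(1-\eta)^2}\ln\frac1\eta .
\end{equation}
This estimate is uniform in the spin. At extremality $\kappa=0$, but $h=\eta(1-\eta)/2$, and
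\begin{equation}\label{Text}
T_{\rm ext}=\frac{G'(r_+)}{8\pi G(r_+)}\left[1+O\!\left(\eta\ln\frac1\eta\right)\right].
\end{equation}
Large extremal holes therefore lie halfway between the two bounds (\ref{bounds}).

It has been objected that a temperature should be a surface gravity \cite{C1,C3}. The bounds (\ref{bounds}) allow us to meet this objection. For a nonextremal state they imply that $\lambda\equiv(c-\tau)/\eta$ lies in $(0,1]$, with $\lambda=1$ at $J=0$. We keep the RG trajectory and replace $G(r)$ by $G(d(r))$, where
\begin{equation}\label{newd}
d(r)=r\exp\left[-(1-\lambda)\,s\,e^{-s^2}\right],\qquad s=\ln(r/r_+).
\end{equation}
This cutoff is monotonic, since $\dd\ln d/\dd s\ge\lambda>0$. At infinity $d-r$ falls off faster than any power, so $M$ and $J$ are unchanged. Moreover $d(r_+)=r_+$, and $d\le r$ for $r>r_+$, so $\Delta$ remains positive there. Hence $r_+$, $A$, $\Omega_{\rm H}$ and $\omega$ are unchanged as well. In the surface gravity (\ref{kappa}), however, $\eta$ is replaced by $\lambda\eta$:
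\[
\kappa_{\rm new}=\frac{c-\lambda\eta}{2r_+}=2\pi T .
\]
\textit{With the cutoff (\ref{newd}) the first law holds exactly with the Hawking temperature, and the entropy is (\ref{ST}).} This entropy is not a function of the area, because $A$ varies along adiabats. The couplings $G(Mr,r^2+a^2)$ of \cite{C2} lead to an entropy which is a function of the area. That form is thus sufficient for thermodynamic consistency, but not necessary.

\section{Closed Form for the Standard Running}
For the coupling (\ref{std}) we set
\[
z=\frac{r_+^2+a^2}{2\ell^2},\qquad v=\frac1\eta=\frac{r_+^2+\ell^2}{2\ell^2},
\]
so that $cz=2v-1-z$. Eq.\ (\ref{ode}) turns into the Bernoulli equation $z\,\dd v/\dd z=v(2v-1-z)$. In terms of $\Gamma(-1,z)=\int_z^\infty t^{-2}e^{-t}\dd t$ it has the first integral
\begin{equation}\label{I}
I=2\Gamma(-1,z)-\frac{e^{-z}}{zv},\qquad \dd I=-\frac{e^{-z}}{zv}\left(c\,\dd z-\eta\,\dd v\right).
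\end{equation}
Static states have $v=z+1/2$ and $z>1/2$, and there $I$ is strictly decreasing in $z$. Hence $z_*=r_*^2/2\ell^2$ is the unique root above $1/2$ of
\begin{equation}\label{root}
2\Gamma(-1,z_*)-\frac{2e^{-z_*}}{z_*(2z_*+1)}=2\Gamma(-1,z)-\frac{e^{-z}}{zv}.
\end{equation}
By (\ref{heat}) and (\ref{I}), $\omega=-N\dd I$ with $N=\ell^2zve^z/2r_+G$. As $S$ is a function of $I$, the ratio $T/N$ is constant on adiabats and can be evaluated at $r_*$. With a convenient additive constant, \textit{the entropy and the temperature to all orders in $J$ and $\bar w$ are}
\begin{align}
S&=\frac{\pi r_*^2}{G_0}+\pi\bar w\ln\frac{r_*^2}{\ell^2},\label{Sstd}\\
T&=\frac{(r_*^2-\ell^2)\,(r_+^2+a^2)\,(r_+^2+\ell^2)^2}{4\pi r_+^3\,(r_*^2+\ell^2)^3}\,
\exp\left(\frac{r_+^2+a^2-r_*^2}{2\ell^2}\right).\label{Tstd}
\end{align}
For slow rotation, $(\partial S/\partial J)_M=-\Omega_{\rm H}/T$ gives
\[
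S(M,J)=S(M,0)-\frac{4\pi G_0J^2}{r_{\rm s}^2-\ell^2}+O(J^4),
\]
where $r_{\rm s}$ is the radius of the static hole of mass $M$. This is the order treated in \cite{long}.

We can now also expand for large area, uniformly in the spin. Since $\eta z=(2-\eta)/(1+c)$, the quantities $\eta$ and $1/z$ are of the same order. Inserting $\Gamma(-1,z)=z^{-2}e^{-z}[1-2/z+O(z^{-2})]$ we find
\[
z^2e^zI=\frac hp-\frac{\eta c\,(3+2c)}{1+c}+O(\eta^2)=\frac hp\left[1+O(\eta)\right],
\]
where the last step uses $\eta\le c$ and (\ref{hlow}). Thus (\ref{root}) reads
\[
z_*-z+2\ln(z_*/z)=-\ln(h/p)+O(\eta).
\]
The right hand side is $O(\ln z)$ by (\ref{hlow}), and $z_*\ge z$, so $\ln(z_*/z)=O(z^{-1}\ln z)$. Consequently
\begin{equation}\label{Slarge}
S=\frac{A}{4G_0}+\pi\bar w\ln\frac{A}{4\pi\ell^2}
-2\pi\bar w\ln\left(1-\frac{a^2}{r_+^2}-\eta\right)+O\!\left(\bar w\,\frac{\ln z}{z}\right).
\end{equation}
The first two terms are the entropy of the area dependent improvement \cite{FL,C1}. The third is new. At extremality the argument of its logarithm is $\eta(1-\eta)/(1+\eta)=(16\pi\ell^2/A)[1+O(\eta)]$, whence
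\begin{equation}
S_{\rm ext}=\frac{A}{4G_0}+3\pi\bar w\ln\frac{A}{4\pi\ell^2}-4\pi\bar w\ln2+O\!\left(\bar w\,\frac{\ln z}{z}\right).
\end{equation}
The coefficient of $\ln A$ is three times that of the static hole. The temperature (\ref{Text}) becomes $T_{\rm ext}\simeq\bar w/(4\pi G_0^2M^3)$.

\section{Antiscreening and Christodoulou's Formula}
We return to a general coupling (\ref{hyp}) and let $J\ne0$. Put $\psi=2\arctan(|a|/r_+)$, so that $c=\cos\psi$, and $\mu=\psi/\sin\psi>1$. The Komar mass and angular momentum of the horizon, eqs.\ (1) and (2) of \cite{note}, then take the form
\[
\frac{M_{\rm H}}{M}=\frac{G}{G_0}\left(1-\eta\mu\right),\qquad
\frac{J_{\rm H}}{J}=\frac{G}{G_0}\left(1-\eta\,\frac{\mu-1}{1-c}\right).
\]
Now $\mu c=\psi\cot\psi<1$. This implies $(\mu-1)/(1-c)<\mu$ and, on $\mathcal S$, also $\eta\mu<1$. The antiscreening inequality $M_{\rm H}<M$ of \cite{note} is thereby sharpened to
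\begin{equation}
0<\frac{M_{\rm H}}{M}<\frac{J_{\rm H}}{J}<\frac{G(r_+)}{G_0}<1 .
\end{equation}

The energy which can be extracted from the hole is governed by the irreducible mass $M_{\rm irr}\equiv r_*/2G(r_*)$. It is an increasing function of $S$, because $\eta_*<1$, and so it cannot decrease in a Penrose process. According to (\ref{heat}), $\dd M/M=\dd b/2u$ along an adiabat. On the way to the static end point $b$ decreases from $a^2$ to $0$, while $u+b$ increases from $A/4\pi$ to $r_*^2$. At intermediate points, therefore, $A/4\pi-b<u<r_*^2-b$. Integration over $b$ gives $1-4\pi a^2/A<M_{\rm irr}^2/M^2<1-a^2/r_*^2$, that is,
\begin{equation}\label{chr}
M_{\rm irr}^2+\frac{J^2}{4G(r_*)^2M_{\rm irr}^2}<M^2<M_{\rm irr}^2+\frac{4\pi J^2}{A}.
\end{equation}
For constant $G$ both sides reduce to Christodoulou's mass formula \cite{Chr}. Since $1-4\pi a^2/A=p\ge(1+\eta)/2$, the extractable fraction of the mass obeys
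\begin{equation}
1-\frac{M_{\rm irr}}{M}<1-\sqrt{\frac{1+\eta(r_+)}{2}}<1-\frac1{\sqrt2}.
\end{equation}
For every coupling (\ref{hyp}), antiscreening keeps it below the classical maximum of about $29\%$.

\section{Rotating Black Holes with Charge}
The improved Kerr-Newman metric is (\ref{metric}) with $\Delta=r^2+a^2-G\,(2Mr-Q^2)$. The classical vector potential solves Maxwell's equations for any $\Delta(r)$, so the horizon potential is $\Phi_{\rm H}=Qr_+/X$, with $X=r_+^2+a^2$ as before. For the moment $G$ may depend on $r$, $M$, $J$ and $Q$. We call its horizon value $G_{\rm H}$ and put
\[
P=\frac{M}{r_+},\qquad Y=2Mr_+-Q^2=\frac{X}{G_{\rm H}} .
\]
Expanding the differentials one verifies that
\begin{equation}\label{darboux}
\omega_Q\equiv\dd M-\Omega_{\rm H}\dd J-\Phi_{\rm H}\dd Q=\frac{r_+}{2X}\,\sigma,\qquad \sigma\equiv\dd Y-P\,\dd X .
\end{equation}
The state space is now three dimensional. By Frobenius' theorem, $\omega_Q=T\dd S$ can be solved locally if and only if $\sigma\wedge\dd\sigma=-\dd Y\wedge\dd P\wedge\dd X$ vanishes.

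Consider first $G=G(r)$. For $J=0$ this choice obeys the first law with $T=\kappa/2\pi$ \cite{RuT,C3}, and for $Q=0$ it obeys (\ref{law}). For $JQ\neq0$ we may use $(r_+,M,a)$ as coordinates, and $Y=X/G(r_+)$ gives
\begin{equation}
\sigma\wedge\dd\sigma=\frac{2aX\eta}{r_+^2G}\,\dd r_+\wedge\dd M\wedge\dd a\neq0 .
\end{equation}
\textit{With both spin and charge, the improvement $G_0\to G(r)$ admits no entropy, even locally, whatever the temperature.} Chow's theorem \cite{Chow} states that on a connected three-manifold with $\sigma\wedge\dd\sigma\ne0$ any two points are joined by a piecewise smooth curve on which $\sigma=0$. Reversible processes could thus lower $M$ and restore both $J$ and $Q$.

A running electromagnetic coupling $\alpha(r)>0$ does not help if, following the static prescription of \cite{C3}, it multiplies $Q^2$ in $\Delta$ and $Q$ in $\Phi_{\rm H}$. In the coordinates $(X,r_+,q=Q^2)$ one then has $2X\omega_Q/r_+=U\dd X+V\dd r_+$, with
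\[
U=\frac1G-\frac{X/G+\alpha q}{2r_+^2},\qquad V=q\alpha'-\frac{XG'}{G^2}.
\]
The Frobenius condition $U\partial_qV=V\partial_qU$ reduces to $c\,r_+\alpha'/\alpha=\eta$. This cannot hold on an open set, since $\eta>0$ and $c$ varies at fixed $r_+$.

We therefore return to $\alpha=1$ and let the cutoff depend on the charge. \textit{Let $G(r;M,J,Q)$ be smooth and equal to $G(r)$ at $Q=0$. Near a nonextremal state with $Q=0$ and $J\ne0$, an entropy exists if and only if}
\begin{equation}\label{dQ}
G_{\rm H}=G\big(d(r_+)\big),\qquad d(r)^2=r^2-\frac{Q^2r}{2M}.
\end{equation}
To see this, note that $P=X/2uG$ at $Q=0$, and that $uG$ has a positive $u$-derivative. So $(X,P,Q)$ are local coordinates, and the Frobenius condition says that $Y(X,P,Q)$ does not depend on $Q$. The relation between $X$, $P$ and $Y$ must then be the one valid at $Q=0$, where $r_+^2=Y/2P$:
\[
Y\,G\big(\sqrt{Y/2P}\,\big)=X .
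\]
Conversely, this relation determines $Y(X,P)$, its left hand side being increasing in $Y$. Since $Y/2P=d(r_+)^2$ for all $Q$, it is equivalent to (\ref{dQ}).

The cutoff (\ref{dQ}) is defined for $r>Q^2/2M$, which includes the horizon and the exterior. If we use $G(d(r))$ there, the first law can be solved globally. Define now $u=d(r_+)^2$, $b=X-u\ge0$, $p=u/X$ and $c=2p-1$. Then $Y=X/G$ and $P=X/2uG$, and (\ref{darboux}) becomes
\[
\omega_Q=\frac{r_+}{\sqrt u}\;\frac{c\,\dd X-\eta\,\dd u}{4\sqrt u\,G},
\]
a positive multiple of the neutral heat form (\ref{heat}). At an outer horizon
\[
0\le\Delta'(r_+)=\frac{r_+}{p}\left[c-\frac\eta2\left(1+\frac{u}{r_+^2}\right)\right].
\]
For $Q\ne0$ we have $u/r_+^2\ge p$ and $p<1$, so $c\ge\eta(1+p)/2>p\eta$. Every charged black hole is thus mapped into the domain $\mathcal D$ of Section \ref{first}. In terms of the functions (\ref{ST}), \textit{the first law $\dd M=T_Q\dd S_Q+\Omega_{\rm H}\dd J+\Phi_{\rm H}\dd Q$ holds for all spins and charges with}
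\begin{equation}
S_Q=S(u,X),\qquad T_Q=\frac{r_+}{\sqrt u}\,T(u,X)>0 .
\end{equation}
For the standard running, (\ref{root})--(\ref{Tstd}) give $S(u,X)$ and $T(u,X)$ upon replacing $r_+^2$ by $u$ and $a^2$ by $X-u$.

\section{Summary}
We constructed the entropy and the temperature of the RG improved Kerr black hole for all angular momenta and all couplings (\ref{hyp}), and in closed form for the standard running. The temperature exceeds $\kappa/2\pi$ by less than $G'/4\pi G$ and stays positive at extremality. It is the Hawking temperature of a metric with the same horizon and a modified cutoff. For charged rotating holes the mere existence of an entropy excludes the usual improvement and fixes the charge dependence of the cutoff at the horizon.

These are exact statements about the improved metrics. They do not establish that the improvement approximates the full quantum theory at Planckian masses or near extremality. The cutoff (\ref{newd}) was designed to satisfy the first law, and it remains open whether it, or (\ref{dQ}), can be derived from the effective action.

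\end{document}
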